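\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{optimization}[theorem]{Optimization}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\agree}{agree}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}

\title{A Simple Proof of the Johnson Bound with Hints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kopparty and Sha showed that known codewords near a received word
(``hints'') can push the list-decoding radius past the Johnson bound, and
that the exact threshold is the optimum of a convex program. Their proof
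uses Lagrangian duality for the upper bound on list size, and a blockwise
construction from codes of prescribed type for the lower bound.

We give a short proof of the full theorem, for every alphabet and any number
of hints, that needs neither tool. Both directions come from adding a little
uniform noise. The average of a large list, with noise added, is a feasible
point of the program. Independent samples from an optimal point, with noise
added, form an exponentially large list. The same rescaling gives the
large-alphabet theorem and the analysis of the Reed--Solomon decoder.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the Johnson bound with hints, the
main theorem of Kopparty and Sha~\cite{KS}. The proof uses only the
Cauchy--Schwarz inequality and Hoeffding's inequality.

We first fix some terms. Let $\Sigma$ be an alphabet of size $q$. For
$x,y\in\Sigma^n$, write $\agree(x,y)$ for the fraction of positions in which
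$x$ and $y$ coincide. A code $C\subseteq\Sigma^n$ has \emph{maximum
agreement} $\alpha$ if no two distinct codewords have agreement above
$\alpha$. In list-decoding, one is given a received word $r$ and asks for the
codewords whose agreement with $r$ is at least $\beta$.

The Johnson bound~\cite{Johnson} says that there are only constantly many
such codewords once $\beta$ exceeds $\sqrt\alpha$ by a constant, and it has a
sharper form for each fixed $q$. Random codes show that these thresholds
cannot be improved in general (see~\cite{GRS}). For Reed--Solomon codes, the
Guruswami--Sudan algorithm~\cite{GS99} reaches $\sqrt\alpha$ in polynomial
time.

Kopparty and Sha asked what happens when some codewords $h_1,\ldots,h_m$,
called \emph{hints}, are already known. They found that the threshold can
drop, and they identified it as the optimum of a convex program. Their proof
is the only earlier one we know of. Ours differs from it as follows.
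\begin{itemize}
\item Their upper bound invokes strong duality, bounds a KKT multiplier, and
estimates a directional derivative at the optimum \cite[Lemmas 6.2 and
6.3]{KS}. We replace all of this by one rescaling.
\item Their lower bound builds a code of prescribed type on each block of
coordinates, using a bounded-differences inequality \cite[Lemma 2.2]{KS}, and
then glues the blocks together. We sample all symbols independently. No types
have to be rounded and no short blocks have to be set aside.
\item Our list-size bound is smaller by a factor $1-\alpha$, and it applies
to lists that contain hints at no extra cost.
\end{itemize}

Several ingredients are borrowed. The program, the use of Cauchy--Schwarz on
groups of symbols, and the mixing with the uniform distribution in the
\emph{lower} bound are from~\cite{KS}. Viewing words as vectors and centering
at the uniform distribution is standard in geometric proofs of the Johnson
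bound~\cite{GS01}. Repairing a nearly feasible point by moving it toward a
strictly feasible one is a classical device in convex
programming~\cite{Robinson}. Independent sampling is the usual way to show
that the hint-free bound is tight~\cite{GRS}. Our contribution is to observe
that one noise step controls all the constraints at once, in both directions
of the theorem.

\subsection{Results}

The \emph{agreement profile} $\eta$ of $r,h_1,\ldots,h_m$ records how often
each pattern of equalities among their symbols occurs. It is
\emph{realizable} if it comes from words whose hints form a code of maximum
agreement $\alpha$. The following statement contains Theorem~1 of~\cite{KS},
including its average-agreement form \cite[Theorem 6.4]{KS}.

\textbf{Theorem 1.} (Theorem~\ref{thm:main}, restated)
{\em Let $1/q<\alpha<1$, let $\eta$ be a realizable profile, and let
$\beta^*$ be the optimum of Optimization~\ref{opt:main}.

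Suppose $\beta>\beta^*$. Let $C$ be a code of maximum agreement $\alpha$, and
let $r\in\Sigma^n$ and $h_1,\ldots,h_m\in C$ have profile $\eta$. Then every
list $L\subseteq C$ whose average agreement with $r$ is at least $\beta$
satisfies
\[
|L|\le\min\left\{\frac{(1-\alpha)(\beta^*-1/q)}{(\alpha-1/q)(\beta-\beta^*)},\
\frac{1}{(\beta-\beta^*)^2}\right\}.
\]
Suppose $\beta<\beta^*$. Then for infinitely many $n$ there are such
$C,r,h_1,\ldots,h_m$ for which $\exp(\Omega(n))$ codewords each have
agreement at least $\beta$ with $r$.}

We also recover the large-alphabet threshold (Theorem~\ref{thm:large}) and
the Reed--Solomon decoder (Theorem~\ref{thm:decode}) of~\cite{KS}.
Theorem~1 depends on neither.

\subsection{Proof Overview}

\subsubsection{Upper bounds on list size}

The idea is easiest to see for one hint over a large alphabet. Say the hint
matches $r$ on an $\eta$ fraction of positions. The program maximizes $a+b$
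subject to $a\le\alpha$, $a^2/\eta+b^2/(1-\eta)\le\alpha$, and box
constraints. A list $L$ yields a point $(a,b)$ whose value is the average
agreement of $L$ with $r$, and which satisfies the constraints with $\alpha$
relaxed to $\alpha+1/|L|$. Multiplying this point by $\alpha/(\alpha+1/|L|)$
makes it feasible. Hence $a+b\le\beta^*(1+1/(\alpha|L|))$, which is the
desired bound on $|L|$. For a general alphabet we shrink toward the uniform
distribution instead of toward zero.

\subsubsection{Lower bounds on list size}

A feasible point describes a distribution on symbols at each position. Since
$\alpha>1/q$, adding noise to an optimal point leaves room in every
inequality involving $\alpha$, including those for the hints. Independent
samples therefore violate each requirement with exponentially small
probability, and a union bound finishes the proof.

\subsubsection{Organization}

Section~\ref{sec:prelim} contains two short lemmas, and
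Section~\ref{sec:general} proves Theorem~1. Sections~\ref{sec:large}
and~\ref{sec:decode} treat large alphabets and decoding.

\subsection*{AI use}
This paper, including its proofs, was produced by an AI system.

\section{Preliminaries and Notation}\label{sec:prelim}

A \emph{soft word} is a nonnegative array
$p=(p_{i,\sigma})_{i\in[n],\sigma\in\Sigma}$ in which every row sums to $1$.
We identify a word $x$ with the soft word having $p_{i,x_i}=1$ for all $i$.
Put
\[
\ip{p}{p'}=\frac1n\sum_{i,\sigma}p_{i,\sigma}\,p'_{i,\sigma}.
\]
For words, $\ip xy=\agree(x,y)$. For soft words, $\ip p{p'}$ is the expected
agreement of independent samples from $p$ and $p'$. Given hints
$h_1,\ldots,h_m$, the \emph{load} of $p$ is
\[
M(p)=\max\{\ip pp,\ \ip p{h_1},\ \ldots,\ \ip p{h_m}\}.
\]

We use Hoeffding's inequality~\cite{Hoeffding} in the following form. If $X$
is the average of $n$ independent $\{0,1\}$-valued random variables and
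$\delta>0$, then each of the events $X\ge\mathbb EX+\delta$ and
$X\le\mathbb EX-\delta$ has probability at most $e^{-2\delta^2n}$.

\subsection{The average of a list}

\begin{lemma}\label{lem:mean}
Let $C$ be a code of maximum agreement $\alpha\le1$ that contains the hints.
Let $L\subseteq C$ be nonempty, and let $p=\frac1{|L|}\sum_{x\in L}x$. Then
$M(p)\le\alpha+(1-\alpha)/|L|$.
\end{lemma}

\begin{proof}
Fix $c\in C$. At most one member of $L$ equals $c$, and the others have
agreement at most $\alpha$ with $c$. So
$\ip pc\le\alpha+(1-\alpha)/|L|$. Taking $c=h_j$ bounds $\ip p{h_j}$, and
averaging over $c\in L$ bounds $\ip pp$.
\end{proof}

\subsection{Adding noise}

Let $u$ be the soft word with all entries $1/q$, so that $\ip up=1/q$ for
every soft word $p$. For $\rho\in[0,1]$, define the soft word
$T_\rho p=\rho p+(1-\rho)u$. By linearity, for all soft words $p,p'$,
\begin{equation}\label{eq:noise}
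\ip{T_\rho p}{p'}-1/q=\rho\,\bigl(\ip p{p'}-1/q\bigr).
\end{equation}

\begin{lemma}\label{lem:noise}
If $\gamma\ge0$ and $M(p)\le1/q+\gamma$, then $M(T_\rho p)\le1/q+\rho\gamma$.
\end{lemma}

\begin{proof}
By~\eqref{eq:noise}, $\ip{T_\rho p}{h_j}-1/q\le\rho\gamma$.
Applying~\eqref{eq:noise} twice gives
$\ip{T_\rho p}{T_\rho p}-1/q\le\rho^2\gamma\le\rho\gamma$.
\end{proof}

\section{Johnson Bound with hints, general case}\label{sec:general}

Fix $1/q<\alpha<1$ and words $r,h_1,\ldots,h_m\in\Sigma^n$, and set $h_0=r$.
Position $i$ defines a partition $\pi_i$ of $\{0,\ldots,m\}$, in which $j$
and $j'$ share a part when $h_{j,i}=h_{j',i}$. The profile $\eta$ lists, for
each partition $\pi$, the fraction $\eta_\pi$ of positions with $\pi_i=\pi$.
We consider only partitions with $\eta_\pi>0$.

At a position with $\pi_i=\pi$, give each symbol $\sigma$ the \emph{label}
$\{j:h_{j,i}=\sigma\}$. Each part $S\in\pi$ labels $k_{\pi,S}=1$ symbol, and
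the empty set labels the other $k_{\pi,\emptyset}=q-|\pi|$ symbols. The
program has one variable $a_{\pi,S}$ for each $S\in\pi\cup\{\emptyset\}$ with
$k_{\pi,S}>0$.

\begin{optimization}\label{opt:main}
\begin{align*}
\max\quad&\sum_{\pi,\;S\ni0}a_{\pi,S}\\
\text{s.t.}\quad
&\sum_{\pi,\;S}\frac{a_{\pi,S}^2}{k_{\pi,S}\,\eta_\pi}\le\alpha\\
&\sum_{\pi,\;S\ni j}a_{\pi,S}\le\alpha&&\forall j\in[m]\\
&\sum_Sa_{\pi,S}=\eta_\pi&&\forall\pi\\
&a_{\pi,S}\ge0&&\forall\pi,S
\end{align*}
\end{optimization}

This is Optimization~6.1 of~\cite{KS}, where $a_{\pi,\emptyset}$ is called
$b_\pi$. The variables we have left out are those set to zero there (when
$\eta_\pi=0$, and $b_\pi$ when $|\pi|=q$). Let $\beta^*$ be the optimum. We
first rewrite it in terms of soft words.

\begin{lemma}\label{lem:soft}
$\beta^*=\max\{\ip pr: p\text{ is a soft word with }M(p)\le\alpha\}$.
\end{lemma}

\begin{proof}
The maximum exists, since the set is compact and contains $u$. Split
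$[n]\times\Sigma$ into cells, where cell $(\pi,S)$ consists of the pairs
$(i,\sigma)$ such that $\pi_i=\pi$ and $\sigma$ has label $S$ at $i$. This
cell has $k_{\pi,S}\eta_\pi n$ elements. Given a soft word $p$, let
$a_{\pi,S}$ be $1/n$ times the sum of $p$ over the cell. Then
\[
\sum_Sa_{\pi,S}=\eta_\pi,\qquad
\sum_{\pi,\;S\ni j}a_{\pi,S}=\ip p{h_j}\quad(0\le j\le m),\qquad
\sum_{\pi,\;S}\frac{a_{\pi,S}^2}{k_{\pi,S}\,\eta_\pi}\le\ip pp.
\]
The inequality is Cauchy--Schwarz on each cell, and it is an equality if $p$
is constant on cells. So each $p$ with $M(p)\le\alpha$ gives a feasible $a$
of value $\ip pr$. Conversely, a feasible $a$ arises in this way from the
array $p$ equal to $a_{\pi,S}/(k_{\pi,S}\eta_\pi)$ on cell $(\pi,S)$. Its
rows sum to $\sum_Sa_{\pi,S}/\eta_\pi=1$, so it is a soft word. It is
constant on cells, so $M(p)\le\alpha$.
\end{proof}

Write $\ba=\alpha-1/q$ and $\bb=\beta^*-1/q$. Both lie in $[0,1]$, and
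$\ba>0$.

\begin{theorem}[Johnson bound with hints]\label{thm:main}
Suppose that $\{h_1,\ldots,h_m\}$ has maximum agreement $\alpha$, and let
$0<\epsilon\le1$.
\begin{enumerate}
\item[(a)] Let $C$ be a code of maximum agreement $\alpha$ containing the
hints. If $L\subseteq C$ has average agreement at least $\beta^*+\epsilon$
with $r$, then
\[
|L|\le\frac{(1-\alpha)\,\bb}{\ba\,\epsilon}
\qquad\text{and}\qquad|L|\le\frac1{\epsilon^2}.
\]
\item[(b)] Let $\delta=\ba\epsilon/2$ and $N=\lfloor e^{\delta^2n}\rfloor$.
If $N>2m+1$, then some code of maximum agreement $\alpha$ contains the hints
and $N$ further words, each with agreement at least $\beta^*-\epsilon$ with
$r$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the upper bound (a)]
Let $p$ be the average of $L$. Put $s=(1-\alpha)/|L|$ and
$\theta=\ip pr-1/q$, so that $\theta\ge\bb+\epsilon$. By
Lemma~\ref{lem:mean}, $M(p)\le1/q+\ba+s$. Choose $\rho=\ba/(\ba+s)$.
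Lemma~\ref{lem:noise} gives $M(T_\rho p)\le\alpha$, so
Lemma~\ref{lem:soft} and~\eqref{eq:noise} give
\[
\rho\,\theta=\ip{T_\rho p}r-1/q\le\bb.
\]
Thus $\ba(\bb+\epsilon)\le(\ba+s)\bb$, that is, $\ba\epsilon\le s\bb$. This
is the first bound.

For the second, note that $\ip rr=1$ and
$\ip{p-u}{p-u}=\ip pp-1/q\le\ba+s$. By Cauchy--Schwarz,
$\theta=\ip{p-u}r\le\sqrt{\ba+s}$. Hence
$\epsilon\le\theta-\bb\le(1-\rho)\theta\le s/\sqrt{\ba+s}\le\sqrt s\le
1/\sqrt{|L|}$.
\end{proof}

\begin{proof}[Proof of the lower bound (b)]
Let $p^*$ attain the maximum in Lemma~\ref{lem:soft}, and let
$p=T_{1-\epsilon/2}\,p^*$. By Lemma~\ref{lem:noise} and~\eqref{eq:noise},
\[
M(p)\le\alpha-\delta,\qquad
\ip pr=\beta^*-\bb\epsilon/2\ge(\beta^*-\epsilon)+\delta.
\]
Draw words $c_1,\ldots,c_N$ with all symbols independent, the $i$th symbol of
each word being distributed as row $i$ of $p$. The bad events are
\[
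\agree(c_t,r)<\beta^*-\epsilon,\qquad
\agree(c_t,h_j)>\alpha,\qquad
\agree(c_t,c_{t'})>\alpha\quad(t<t').
\]
Each of these agreements is an average of $n$ independent indicators, with
mean $\ip pr$, $\ip p{h_j}$ and $\ip pp$ respectively. By Hoeffding's
inequality, each bad event has probability at most
$e^{-2\delta^2n}\le N^{-2}$. There are $N(m+1)+\binom N2<N^2$ bad events, so
some outcome avoids them all. Since $\alpha<1$, the words $c_t$ in this
outcome differ from one another and from the hints. Take
$C=\{h_1,\ldots,h_m,c_1,\ldots,c_N\}$.
\end{proof}

Theorem~1 follows. Its first half is (a). For its second half, take words
that realize $\eta$ and repeat every position the same number of times. This
preserves the profile and all agreements while making $n$ as large as we
like, so (b) applies.

\begin{remark}[Number of hints]
The number $m$ need not be constant. It does not appear in the bounds of (a),
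and (b) allows it to be exponential in $n$.
\end{remark}

\section{Johnson Bound with hints, \texorpdfstring{$q$}{q} large}
\label{sec:large}

Now let $0<\alpha<1$, and let $A_j=\{i:h_{j,i}=r_i\}$. For $S\subseteq[m]$,
let $\eta_S$ be the fraction of positions $i$ with $\{j:i\in A_j\}=S$. The
large-alphabet threshold $\beta_\infty$ is the optimum of the following
program \cite[Optimization 5.1]{KS}, in which sets with $\eta_S=0$ are
omitted.

\begin{optimization}\label{opt:large}
Maximize $\sum_Sa_S$ subject to $\sum_Sa_S^2/\eta_S\le\alpha$, to
$\sum_{S\ni j}a_S\le\alpha$ for all $j\in[m]$, and to $0\le a_S\le\eta_S$ for
all $S$.
\end{optimization}

For $w,x\in\mathbb R^n$, put $\mu(w)=\frac1n\sum_iw_i$,
$\ip wx=\frac1n\sum_iw_ix_i$ and $\|w\|^2=\ip ww$. Let $K$ be the set of
$w\in[0,1]^n$ with $\frac1n\sum_{i\in A_j}w_i\le\alpha$ for all $j$. Then
\begin{equation}\label{eq:large}
\beta_\infty=\max\{\mu(w):w\in K,\ \|w\|^2\le\alpha\}.
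\end{equation}
Indeed, given $w$, let $a_S$ be $1/n$ times the sum of $w$ over the positions
of class $S$, and apply Cauchy--Schwarz on each class. Given $a$, let
$w_i=a_S/\eta_S$ on class $S$.

\begin{theorem}\label{thm:large}
Let $C$ be a code of maximum agreement $\alpha$ containing the hints, and let
$\epsilon>0$.
\begin{enumerate}
\item[(a)] For every $q$, if $L\subseteq C$ has average agreement at least
$\beta_\infty+\epsilon$ with $r$, then
$|L|\le(1-\alpha)\beta_\infty/(\alpha\epsilon)$.
\item[(b)] If $q>1/\alpha$, then $\beta^*\ge\beta_\infty-1/(\alpha q)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the upper bound (a)]
Let $p$ be the average of $L$, and put $s=(1-\alpha)/|L|$ and
$\rho=\alpha/(\alpha+s)$. Both $\frac1n\sum_ip_{i,r_i}^2$ and
$\frac1n\sum_{i\in A_j}p_{i,r_i}$ are at most $M(p)$, which is at most
$\alpha+s$ by Lemma~\ref{lem:mean}. So $w_i=\rho\,p_{i,r_i}$ is feasible
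in~\eqref{eq:large}. This gives $\rho(\beta_\infty+\epsilon)\le\beta_\infty$,
that is, $\alpha\epsilon\le s\beta_\infty$.
\end{proof}

\begin{proof}[Proof of the lower bound (b)]
Let $w$ attain the maximum in~\eqref{eq:large}, and put
$\rho=1-1/(\alpha q)$ and $v=\rho w$. Let row $i$ of $p$ be the distribution
that outputs $r_i$ with probability $v_i$ and a uniform symbol otherwise.
Then
\[
\sum_\sigma p_{i,\sigma}^2=v_i^2+\frac{1-v_i^2}{q}\le v_i^2+\frac1q,\qquad
p_{i,h_{j,i}}\le v_i\,\mathbf 1[i\in A_j]+\frac1q.
\]
Hence $M(p)\le\rho\alpha+1/q=\alpha$. By Lemma~\ref{lem:soft},
$\beta^*\ge\ip pr\ge\rho\beta_\infty\ge\beta_\infty-1/(\alpha q)$.
\end{proof}

If $\epsilon\le1$ and $q\ge2/(\alpha\epsilon)$, then
$\beta^*\ge\beta_\infty-\epsilon/2$, so Theorem~\ref{thm:main}(b) produces
exponentially large lists at agreement $\beta_\infty-\epsilon$. A realizable
profile can be realized over any alphabet with $q\ge m+1$, by relabeling the
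symbols at each position. This recovers Theorems~3.2 and~5.2 of~\cite{KS}.
For $m=1$, the closed form of $\beta_\infty$ is computed in
\cite[Theorem 3.3]{KS}, and we have nothing to add to that calculation.

\section{Decoding RS codes with hints}\label{sec:decode}

Like Kopparty and Sha, we make one call to the weighted Guruswami--Sudan
decoder. Numerical inputs are rational, and running times are also polynomial
in their bit length.

\begin{theorem}[\cite{GS99,Guruswami}]\label{thm:gs}
Let $C\subseteq\mathbb F_q^n$ be a Reed--Solomon code of maximum agreement
$\alpha$. Given $r$, weights $w_1,\ldots,w_n\ge0$ and $\tau>0$, one can list
in time $\poly(n,q,1/\tau)$ all $c\in C$ with
\[
\sum_{i:\,c_i=r_i}w_i>\sqrt{\alpha n\sum_iw_i^2}+\tau\max_iw_i.
\]
\end{theorem}

To avoid duality, we take the weights to be the shortest vector in a
polytope. Norm minimization plays a similar role in the covering lemmas of
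Jeronimo, Srivastava and Tulsiani~\cite{JST}.

\begin{theorem}\label{thm:decode}
Let $C\subseteq\mathbb F_q^n$ be a Reed--Solomon code of maximum agreement
$\alpha$, and let $\epsilon>0$. Given $r$, hints $h_1,\ldots,h_m\in C$ and
$\beta\ge\beta_\infty+\epsilon$, one can list in time
$\poly(n,q,m,1/\epsilon)$ all $c\in C$ with $\agree(c,r)\ge\beta$.
\end{theorem}

\begin{proof}
The hints can be checked directly. If $c$ is any other codeword with
$\agree(c,r)\ge\beta$, then the vector $x_i=\mathbf 1[c_i=r_i]$ lies in the
polytope $K_\beta=\{x\in K:\mu(x)\ge\beta\}$. If $K_\beta$ is empty, we are
done. Otherwise let $w$ be its point of least norm. Emptiness can be tested,
and $w$ computed exactly, in polynomial time by convex quadratic
programming~\cite{KTK}.

Every $x\in K_\beta$ has $\ip wx\ge\|w\|^2$, since otherwise a small step
from $w$ toward $x$ would reduce the norm. As $\mu(w)>\beta_\infty$,
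equation~\eqref{eq:large} forces $\|w\|^2>\alpha$. Put
$\rho=\sqrt\alpha/\|w\|<1$. Then $\rho w$ is feasible in~\eqref{eq:large}, so
$\rho\beta\le\beta_\infty$. Using $\|w\|\ge\mu(w)\ge\beta$, we get
\[
\ip wx-\sqrt\alpha\,\|w\|\ge(1-\rho)\|w\|^2\ge\beta(\beta-\beta_\infty)
\ge\epsilon^2.
\]
Multiplying by $n$ shows that $c$ meets the condition of
Theorem~\ref{thm:gs} with $\tau=\epsilon^2/2$. Run that decoder and keep the
outputs with agreement at least $\beta$.
\end{proof}

Reed--Solomon codes have $q\ge n$, so for fixed $\alpha$ and large $n$,
Theorem~\ref{thm:large}(b) gives $\beta_\infty\le\beta^*+1/(\alpha n)$. The
decoder therefore works for every $\beta$ that exceeds $\beta^*$ by a
constant.

\end{document}
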